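\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Pp}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ind}{\mathbf 1}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\title{\Large\bfseries A short proof of quantitative propagation of chaos\\
for unregularized Vlasov--Riesz--Fokker--Planck systems}
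\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jiang and Wu proved that kinetic particles with velocity diffusion and an
unregularized repulsive potential $|x|^{-s}$, $0<s<d/2$, remain chaotic in
total variation, with an algebraic rate, for a time independent of their
number. We give a short self-contained proof of this theorem on $\T^d$ and
$\R^d$. The marginals are compared with an explicit function, the tensorized
limit times a Gibbs factor. To measure the error, we split $|\cdot|^q$ into a
Lipschitz convex part, applied to the difference, and a convex tail, applied to
the marginal alone. No auxiliary particle equations and no regularization of
the force are needed. The argument also covers correlated data for $0<s<d-1$.
A small addition improves the three-dimensional Coulomb rate $N^{-b}$ from
$b<1/3$ to $b<1/2$.
\end{abstract}

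\section{Introduction}

This paper gives a new proof of the theorem of Jiang and Wu \cite{JW} on
propagation of chaos for second-order particle systems with repulsive Riesz
forces. The proof consists of one estimate for a convex functional of the
marginals, carried out directly on the singular BBGKY hierarchy.

\subsection{Model and main results}

Throughout, $d\ge2$, $0<s<d-1$ and $\sigma,c>0$. Positions lie in
$\mathcal D=\T^d$ or $\mathcal D=\R^d$, and $\Omega=\mathcal D\times\R^d$.
On $\R^d$ the potential is $\phi(x)=1+c|x|^{-s}$. On $\T^d$ it is any even
function $\phi\ge1$, smooth off the origin, such that $\phi(x)-c|x|^{-s}$ is
smooth near the origin. With $K=-\nabla\phi$, the particles obey
\begin{equation}\label{eq:sde}
 \dd x_i=v_i\dd t,\qquad
 \dd v_i=\frac1N\sum_{j\ne i}K(x_i-x_j)\dd t+\sqrt{2\sigma}\dd B_i,
 \qquad 1\le i\le N.
\end{equation}
The standard Brownian motions $B_i$ and the initial configuration are mutually
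independent. The limiting equation is
\begin{equation}\label{eq:vfp}
 \cP f:=\partial_tf+v\cdot\nabla_xf+E\cdot\nabla_vf-\sigma\Delta_vf=0,
 \qquad E=K*\int_{\R^d}f\dd v,\qquad f(0)=f_0.
\end{equation}
A solution is called classical if it lies in $C([0,T];L^1)$ and, for $t>0$, is
$C^1$ in $(t,x)$, is $C^2$ in $v$, and solves the equation pointwise.

We use the notation $z_i=(x_i,v_i)$, $Z_k=(z_1,\dots,z_k)$,
$V_k=(v_1,\dots,v_k)$ and $q'=q/(q-1)$. The open set $\cO_k\subset\Omega^k$
consists of the configurations with distinct positions, and
\[
 W_k=\frac1N\sum_{\substack{1\le i,j\le k\\ i\ne j}}\phi(x_i-x_j).
\]
The norm $\|\cdot\|_{\TV}$ is normalized to equal the $L^1$ norm on densities.
The factor $\langle x\rangle^{-M}=(1+|x|^2)^{-M/2}$ is to be read as $1$, with
$M=0$, on the torus.

\begin{assumption}[Limiting solution]\label{ass}
Equation \eqref{eq:vfp} has a nonnegative classical solution $f$ of unit mass
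on $[0,T]$, and
\[
 E\in C([0,T];C_b^1),\qquad \int_0^T\|\nabla_vf(t)\|_1\dd t<\infty,\qquad
 f_0(x,v)\le C_0\langle x\rangle^{-M}e^{-a_0|v|^2},
\]
where $a_0,C_0>0$, and $M>d$ if $\mathcal D=\R^d$.
\end{assumption}

The following statement is \cite[Theorem~1.2]{JW}.

\begin{theorem}[Quantitative propagation of chaos]\label{thm:main}
Let Assumption~\ref{ass} hold, let $0<s<d/2$, and let
\begin{equation}\label{eq:q}
 2\le q<\infty,\qquad q>\frac d{d-s-1}.
\end{equation}
The system \eqref{eq:sde} with initial law $f_0^{\otimes N}$ has a pathwise
unique global strong solution, which almost surely has no collision. There are
$0<\tau\le T$ and $C\ge1$ such that the law $F_{N,k}(t)$ of $Z_k(t)$ obeys
\begin{equation}\label{eq:main}
 \sup_{0\le t\le\tau}\|F_{N,k}(t)-f(t)^{\otimes k}\|_{\TV}
 \le C^k\bigl(N^{-1/q}+N^{-(d/s-2)}\bigr),\qquad 1\le k\le N.
\end{equation}
Both constants are determined by $d,s,q,\sigma,T,\mathcal D,\phi$ and the
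bounds in Assumption~\ref{ass}.
\end{theorem}

Estimating one term of the proof more carefully gives a better exponent.

\begin{theorem}[Improved rate]\label{thm:better}
Theorem~\ref{thm:main} remains true with $N^{-1/(q-1)}$ in place of $N^{-1/q}$.
\end{theorem}

For $d=3$ and $s=1$, condition \eqref{eq:q} reads $q>3$. In this Coulomb case
Theorem~\ref{thm:main} gives $C_b^kN^{-b}$ for all $b<1/3$, and
Theorem~\ref{thm:better} gives it for all $b<1/2$.

\subsection{Correlated initial data}

The restriction $s<d/2$ is used only to prepare the initial law. The rest of
the proof therefore also yields \cite[Theorem~1.5]{JW}.

\begin{theorem}[Correlated initial data]\label{thm:corr}
Let $0<s<d-1$, and let Assumption~\ref{ass} and \eqref{eq:q} hold. Start
\eqref{eq:sde} from a symmetric probability density whose marginals satisfy,
for $1\le k\le N$,
\[
 \|Q_{N,k}^0-f_0^{\otimes k}\|_1\le A_0^k\delta_N,\qquad
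 Q_{N,k}^0\le A_0^ke^{-\beta_Q(|V_k|^2+W_k)}
 \prod_{i=1}^k\langle x_i\rangle^{-M_Q},
\]
where $A_0\ge1$, $\beta_Q>0$, and $M_Q>d$ on $\R^d$. Then the marginals at
time $t$ satisfy
\[
 \sup_{0\le t\le\tau}\|Q_{N,k}(t)-f(t)^{\otimes k}\|_{\TV}
 \le C^k(\delta_N+N^{-1})^{1/q}.
\]
Here $\tau$ and $C$ may also depend on $A_0,\beta_Q,M_Q$, but not on
$N,k,\delta_N$.
\end{theorem}

\subsection{Relation to previous work}

Lacker \cite{Lacker} and Jabin, Poyato and Soler \cite{JPS} observed that
diffusion compensates the derivative lost at each level of a BBGKY hierarchy.
Bresch, Jabin and Soler \cite{BJS} brought this idea to singular kinetic
systems. They weight the $L^q$ norm of the $k$th marginal by the exponential of
the $k$-particle energy, and they bound the interaction term by H\"older's
inequality in the variable $z_{k+1}$. We use both devices. A different line of
work, based on duality, treats locally square-integrable forces \cite{BDJ} and
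the range $s<(d-1)/2$ \cite{NN}; it does not include the three-dimensional
Coulomb force.

Product data have infinite weighted norm in the sense of \cite{BJS} when $s>0$.
Feng and Wang \cite{FW} tilted the initial law by a modulated Gibbs factor, in
the spirit of \cite{BJW}, and proved convergence without a rate for $s<d/2$.
Jiang and Wu \cite{JW} obtained the rate \eqref{eq:main}. They condition the
initial law and compare each marginal with the solution of an auxiliary
singular $k$-particle equation. For these solutions they prove $L^1$ and
pointwise estimates, which they interpolate, and the weighted estimate is
justified through four successive approximations. Their later paper \cite{JW2}
builds on the same construction and reaches arbitrary finite times with a
smaller exponent. We consider only the short-time statement, and we do not
revisit the construction in \cite{JW} of solutions satisfying
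Assumption~\ref{ass}.

From \cite{JW} we keep the event $\cG$ of Section~\ref{sec:trunc}, the operator
$\cP_k$, the supersolution of Lemma~\ref{lem:weights}, and the idea of
measuring the consistency error in $L^1$. Lemma~\ref{lem:tail} is an inequality
of Fuk--Nagaev type \cite{FN}. Identity \eqref{eq:gre} is a form of the general
relative entropy identity \cite{MMP}, and testing an equation with $L^1$ data
against a bounded nonlinearity is classical \cite{BG}. The new ingredient is
the functional \eqref{eq:Y}, which allows an explicit function to replace the
auxiliary solutions. All the estimates we use are proved below.

\subsection{Outline of the proof}

\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item \emph{Truncation.} We delete from $f_0^{\otimes N}$ a set of mass
$O(N^{2-d/s})$ and do not renormalize. The marginals $G_k$ of what remains
start below an explicit supersolution $\mu_k=w^{\otimes k}e^{-\beta W_k}$,
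where $f\le w$.

\item \emph{Comparison.} The function $U_k=f^{\otimes k}e^{-\beta W_k}$ lies
below $\mu_k$. It solves the $k$th equation up to a small flux and a source
$r_k$ of size $k^2/N$ in $L^1$.

\item \emph{The functional.} Put $g_k=G_k/\mu_k$ and $h_k=(G_k-U_k)/\mu_k$.
The singular flux calls for an $L^q$ estimate of $h_k$, but such an estimate
would pair $r_k$ with $|h_k|^{q-1}$, for which no uniform bound is available.
We write $|\cdot|^q=\Psi+\Theta$ with $\Psi,\Theta$ convex, $\Psi$ Lipschitz
and $\Theta=0$ on $[-2,2]$, and we estimate
\[
 Y_k=\int\bigl(\Psi(h_k)+\Theta(g_k)\bigr)\mu_k\ \ge\ \int|h_k|^q\mu_k .
\]
The second term does not involve $U_k$, so $r_k$ meets only the bounded
function $\Psi'$.

\item \emph{Conclusion.} The result is, in integrated form,
$Y_k'\le Ck(Y_k+Y_{k+1})+C^k/N$. This system has a geometric supersolution for
a time independent of $N$.
\end{enumerate}

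Step (i) occupies Section~\ref{sec:trunc}, and steps (ii)--(iv) occupy
Section~\ref{sec:proof}. Section~\ref{sec:dyn} and Appendix~\ref{app} supply
the qualitative facts needed at fixed $N$. Constants $C$ have the dependence
allowed in the theorems. Constants $C_N$ may depend on $N$ and serve only to
ensure integrability.

\section{Truncation of the initial product measure}\label{sec:trunc}

In this section $\gamma=d/s>2$, and $z_1,\dots,z_N$ are independent with law
$f_0$. The spatial density of $f_0$ is bounded and $\phi(x)\le C(1+|x|^{-s})$.
Hence
\begin{equation}\label{eq:tail}
 \sup_x\Pp\bigl(\phi(x-x_1)>L\bigr)\le CL^{-\gamma}\quad(L>0),\qquad
 m:=\sup_x\E\,\phi(x-x_1)^2<\infty .
\end{equation}

\subsection{Tail estimate for the interaction sums}

\begin{lemma}\label{lem:tail}
For every $x\in\mathcal D$, we have
$\Pp\bigl(\sum_{j=1}^N\phi(x-x_j)>(m+\gamma)N\bigr)\le CN^{1-\gamma}$.
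\end{lemma}

\begin{proof}
Let $\xi_j=\min\{1,\phi(x-x_j)/N\}$. By \eqref{eq:tail}, outside an event of
probability $CN^{1-\gamma}$ we have $\phi(x-x_j)=N\xi_j$ for all $j$. Since
$0\le\xi_j\le1$, the exponential series gives
$N^{\xi_j}\le1+\xi_j\log N+N\xi_j^2$. Using $\phi\le\phi^2$, we obtain
\[
 \E\,N^{\xi_1+\dots+\xi_N}\le\Bigl(1+\frac{m(1+\log N)}N\Bigr)^N\le(eN)^m .
\]
By Markov's inequality, $\Pp(\sum_j\xi_j>m+\gamma)\le e^mN^{-\gamma}$.
\end{proof}

\subsection{Truncated marginals}

Set $R=m+\gamma+1$ and
\[
 \cG=\Bigl\{\sum_{j\ne i}\phi(x_i-x_j)\le RN\ \text{ for all }i\le N\Bigr\},
 \qquad \pi_k(Z_k)=\Pp(\cG\mid Z_k).
\]
The $k$th marginal of $\ind_{\cG}f_0^{\otimes N}$ is $\pi_kf_0^{\otimes k}$.

\begin{proposition}\label{prop:trunc}
We have $\Pp(\cG^c)\le CN^{2-\gamma}$. Moreover, for $1\le k\le N$,
\[
 \pi_k=0\quad\text{where }W_k>Rk,\qquad
 1-\pi_k\le Ck^{1+\gamma}N^{2-\gamma}\quad\text{where }W_k\le1 .
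\]
\end{proposition}

\begin{proof}
Since $\phi\ge0$, Lemma~\ref{lem:tail} applies to sums with fewer than $N$
terms. Conditioning on $x_i$ and summing over $i$ gives the bound on
$\Pp(\cG^c)$. Adding the first $k$ constraints in $\cG$ gives $W_k\le Rk$.

Now fix $Z_k$ with $W_k\le1$. If $\cG$ fails, then for some $i\le N$
\[
 \sum_{j>k,\ j\ne i}\phi(x_i-x_j)>(m+\gamma)N
 \qquad\text{or}\qquad
 \sum_{j\le k,\ j\ne i}\phi(x_i-x_j)>N .
\]
The first event has conditional probability at most $CN^{1-\gamma}$, by
Lemma~\ref{lem:tail}. The second is impossible for $i\le k$, because $W_k\le1$.
For $i>k$ it forces $\phi(x_i-x_j)>N/k$ for some $j\le k$, which has
conditional probability at most $Ck(k/N)^\gamma$ by \eqref{eq:tail}. It remains
to sum over $i$.
\end{proof}

\section{Proof of the quantitative estimate}\label{sec:proof}

Let $0<s<d-1$, and let Assumption~\ref{ass} and \eqref{eq:q} hold. Fix
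$A\ge C_0$, on which constants may depend, and define
\begin{equation}\label{eq:weights}
 w(t,x,v)=Ae^{\Lambda t}\langle x\rangle^{-M}e^{-\beta(t)|v|^2},\qquad
 \mu_k=w^{\otimes k}e^{-\beta(t)W_k},
\end{equation}
where
\[
 \beta(t)=\frac{a_0}{1+(4\sigma+1)a_0t},\qquad
 \Lambda=\frac{(M+2a_0\|E\|_\infty)^2}{4\beta(T)^2}.
\]
Let $G_N(0)\ge0$ be a symmetric integrable function, not necessarily of unit
mass. Let $G_N(t)$ be its image under the transition kernel of \eqref{eq:sde},
which is well defined by Proposition~\ref{prop:dyn}, and let $G_k(t)$ be the
marginals of $G_N(t)$. We assume that
\begin{equation}\label{eq:init}
 G_k(0)\le\mu_k(0),\qquad 1\le k\le N.
\end{equation}

At level $k$, the internal force on particle $i$ is
$b_i=\frac1N\sum_{j\le k,\,j\ne i}K(x_i-x_j)=-\frac12\nabla_{x_i}W_k$.
On $\cO_k$ we set
\[
 L_k=\sum_{i=1}^k\Bigl[v_i\cdot\nabla_{x_i}
 +\Bigl(b_i+\frac{N-k}NE(t,x_i)\Bigr)\cdot\nabla_{v_i}\Bigr],\qquad
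 \cP_k=\partial_t+L_k-\sigma\Delta_{V_k}.
\]
An equation $\cP_kH=-\Div_{V_k}J+r$ is understood to mean that, for all
$\psi\in C_c^\infty(\cO_k)$ and all $t\le T$,
\begin{equation}\label{eq:weak}
 \int\psi H(t)=\int\psi H(0)+\int_0^t\!\!\int
 \bigl(H(L_k+\sigma\Delta_{V_k})\psi+J\cdot\nabla_{V_k}\psi+r\psi\bigr).
\end{equation}
Finally, fix a smooth $\vartheta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$
and to $0$ on $[2,\infty)$. We use the cutoffs $\chi_n=\vartheta(|Z_k|/n)$ on
$\R^d$ and $\chi_n=\vartheta(|V_k|/n)$ on $\T^d$.

\subsection{Pointwise bounds and weights}

\begin{lemma}\label{lem:weights}
On $[0,T]$ we have $\cP w\ge0$, $\cP_k\mu_k\ge0$, $f\le w$ and
$G_k\le C_N\mu_k$.
\end{lemma}

\begin{proof}
Since $-\beta'=(4\sigma+1)\beta^2$, for $0\le\alpha\le1$ we have
\[
 \frac{(\partial_t+v\cdot\nabla_x+\alpha E\cdot\nabla_v-\sigma\Delta_v)w}{w}
 \ge\Lambda+\beta^2|v|^2-(M+2a_0\|E\|_\infty)|v|\ge0 .
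\]
Thus $\cP w\ge0$ and
$\cP_kw^{\otimes k}\ge-2\beta\sum_i(b_i\cdot v_i)w^{\otimes k}$. For any
$\varphi$, the product rule gives
\begin{equation}\label{eq:gibbs}
 \cP_k\bigl(e^{-\beta W_k}\varphi\bigr)=e^{-\beta W_k}
 \Bigl[\cP_k\varphi+\Bigl(2\beta\sum_ib_i\cdot v_i-\beta'W_k\Bigr)\varphi\Bigr].
\end{equation}
Taking $\varphi=w^{\otimes k}$ and using $-\beta'W_k\ge0$, we get
$\cP_k\mu_k\ge0$.

Let $\Phi\ge0$ be a convex Lipschitz $C^2$ function whose zero set is
$(-\infty,0]$. Then $\cP\Phi(f-w)\le0$ for $t>0$, and $\Phi(f-w)$ belongs to
$C([0,T];L^1)$ and vanishes at $t=0$. Integrate against $\chi_n$. The functions
$(v\cdot\nabla_x+E\cdot\nabla_v+\sigma\Delta_v)\chi_n$ are uniformly bounded
and tend to zero pointwise. Hence $\int\Phi(f-w)\le0$ at all times, that is,
$f\le w$.

Proposition~\ref{prop:max} and \eqref{eq:init} give
$G_N\le\mu_N\le\mu_k\otimes w^{\otimes(N-k)}$. Integrating out the last $N-k$
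variables proves the remaining bound.
\end{proof}

Condition \eqref{eq:q} gives $(s+1)q'<d$. Also, $K$ and $\phi$ are bounded away
from the origin, and $\int w\dd v$ is bounded in $L^1\cap L^\infty$. Therefore
\begin{equation}\label{eq:kernel}
 \sup_{t\le T,\ x\in\mathcal D}\int_\Omega
 \bigl(|K|+\phi\bigr)^{q'}(x-y)\,w(t,y,v)\dd y\dd v\le C .
\end{equation}
As $f\le w$, the triangle inequality in $L^{q'}(f^{\otimes k})$ bounds the norm
of $W_k$ by $Ck^2/N$. Since $1<q'\le2\le q$, it follows that
\begin{equation}\label{eq:Wsmall}
 \int W_kf^{\otimes k}\le\frac{Ck^2}N,\qquad
 \int\min\{1,W_k\}^qf^{\otimes k}\le\frac{Ck^4}{N^{q'}} .
\end{equation}

\subsection{Comparison with the limiting equation}

Define
\[
 U_k=f^{\otimes k}e^{-\beta W_k},\qquad
 u_k=\frac{U_k}{\mu_k}=\Bigl(\frac fw\Bigr)^{\otimes k},\qquad
 g_k=\frac{G_k}{\mu_k},\qquad h_k=g_k-u_k .
\]
By Lemma~\ref{lem:weights}, $0\le u_k\le1$.

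\begin{lemma}\label{lem:source}
With $r_k=\cP_kU_k$, we have
\[
 \|U_k-f^{\otimes k}\|_1\le\frac{Ck^2}N,\qquad
 \|r_k(t)\|_1\le\frac{Ck^2}N\bigl(1+\|\nabla_vf(t)\|_1\bigr).
\]
\end{lemma}

\begin{proof}
The first bound follows from $1-e^{-\beta W_k}\le a_0W_k$ and
\eqref{eq:Wsmall}. By \eqref{eq:vfp} and \eqref{eq:gibbs},
\begin{equation}\label{eq:source}
 r_k=e^{-\beta W_k}\Bigl[\sum_i\Bigl(b_i-\frac kNE(t,x_i)\Bigr)\cdot
 \nabla_{v_i}f^{\otimes k}
 +\Bigl(2\beta\sum_ib_i\cdot v_i-\beta'W_k\Bigr)f^{\otimes k}\Bigr].
\end{equation}
In each term containing $K(x_i-x_j)$ or $\phi(x_i-x_j)$, integrate first in
$z_j$, using $f\le w$ and \eqref{eq:kernel}. The remaining integral in $z_i$ is
at most $C\int(|\nabla_vf|+|v|f+f)\le C(1+\|\nabla_vf\|_1)$. There are $O(k^2)$
such terms, each with a factor $1/N$. The terms containing $E$ contribute at
most $k^2N^{-1}\|E\|_\infty\|\nabla_vf\|_1$.
\end{proof}

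\subsection{Estimate of the BBGKY flux}

Apply It\^o's formula to $\psi(Z_k(t))$ with $\psi\in C_c^\infty(\cO_k)$, and
use the symmetry of $G_N$. All terms are integrable by Lemma~\ref{lem:weights}
and \eqref{eq:kernel}. We obtain the BBGKY hierarchy in the form
\begin{equation}\label{eq:bbgky}
 \cP_kG_k=-\Div_{V_k}J_k,\qquad
 J_{k,i}=\frac{N-k}N\int_\Omega K(x_i-x_{k+1})
 \bigl(G_{k+1}-G_k\otimes f\bigr)\dd z_{k+1},
\end{equation}
where $J_k=(J_{k,1},\dots,J_{k,k})$, $J_N=0$, and $|J_k|\le C_N\mu_k$.

\begin{lemma}\label{lem:flux}
For $1\le i\le k<N$,
\[
 \int\Bigl|\frac{J_{k,i}}{\mu_k}\Bigr|^q\mu_k\le
 C\Bigl(\int|h_{k+1}|^q\mu_{k+1}+\int|h_k|^q\mu_k+\frac{k^4}{N^{q'}}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $\theta=e^{-\beta(W_{k+1}-W_k)}\in[0,1]$, so that
$\mu_{k+1}=\theta\,\mu_k\otimes w$. Then
\[
 D_k:=\frac{G_{k+1}-G_k\otimes f}{\mu_k\otimes w}
 =\theta h_{k+1}-h_k\otimes u_1-(1-\theta)u_{k+1}.
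\]
H\"older's inequality for the measure $w\dd z_{k+1}$ and \eqref{eq:kernel} give
$\int|J_{k,i}/\mu_k|^q\mu_k\le C\int|D_k|^q\,\mu_k\otimes w$. For the three
terms of $D_k$ we use, respectively,
\[
 \theta^q\mu_k\otimes w\le\mu_{k+1},\qquad
 \int u_1^qw\le1,\qquad
 (1-\theta)^qu_{k+1}^q\,\mu_k\otimes w\le C\min\{1,W_{k+1}\}^qf^{\otimes(k+1)} .
\]
The claim now follows from \eqref{eq:Wsmall}.
\end{proof}

\subsection{Entropy inequality for the difference}

\begin{lemma}\label{lem:entropy}
Let $\Phi\in C^2(\R)$ be convex with $\Phi(0)=0$. Suppose that
$\cP_kH=-\Div_{V_k}J+r$, where $|H|+|J|\le C_N\mu_k$ and
$r\in L^1((0,T)\times\Omega^k)$. Then $h=H/\mu_k$ satisfies, for every $t\le T$,
\begin{equation}\label{eq:entropy}
 \Bigl[\int\Phi(h)\mu_k\Bigr]_0^t\le\int_0^t\!\!\int
 \Bigl(\Phi''(h)\frac{|J|^2}{4\sigma\mu_k}+\Phi'(h)\,r\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
For smooth functions, the chain rule gives
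\begin{equation}\label{eq:gre}
 \cP_k\bigl(\Phi(h)\mu_k\bigr)=\Phi'(h)\,\cP_kH
 -\sigma\Phi''(h)|\nabla_{V_k}h|^2\mu_k
 -\bigl(h\Phi'(h)-\Phi(h)\bigr)\cP_k\mu_k .
\end{equation}
The last term can be dropped, because $h\Phi'(h)\ge\Phi(h)$ by convexity and
$\cP_k\mu_k\ge0$. Next,
\begin{align*}
 -\Phi'(h)\Div_{V_k}J&=-\Div_{V_k}\bigl(\Phi'(h)J\bigr)
 +\Phi''(h)\,J\cdot\nabla_{V_k}h,\\
 J\cdot\nabla_{V_k}h&\le\sigma|\nabla_{V_k}h|^2\mu_k+\frac{|J|^2}{4\sigma\mu_k}.
\end{align*}
Consequently,
\begin{equation}\label{eq:pointwise}
 \cP_k\bigl(\Phi(h)\mu_k\bigr)+\Div_{V_k}\bigl(\Phi'(h)J\bigr)
 \le\Phi''(h)\frac{|J|^2}{4\sigma\mu_k}+\Phi'(h)\,r .
\end{equation}
The vector field of $L_k$ is divergence free, so integration gives
\eqref{eq:entropy}. The mollification and the cutoff that justify this for
solutions of \eqref{eq:weak} are written out in Appendix~\ref{app}.
\end{proof}

We now split the $q$th power. Fix a continuous, compactly supported
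$\kappa:\R\to[0,1]$ equal to $1$ on $[-2,2]$. Let $\Psi,\Theta\in C^2(\R)$
vanish at $0$ together with their first derivatives, and satisfy
\[
 \Psi''(\lambda)=q(q-1)|\lambda|^{q-2}\kappa(\lambda),\qquad
 \Theta''(\lambda)=q(q-1)|\lambda|^{q-2}\bigl(1-\kappa(\lambda)\bigr),
\]
with $|\lambda|^0=1$. Both functions are convex and nonnegative, and
\begin{equation}\label{eq:split}
 \Psi(\lambda)+\Theta(\lambda)=|\lambda|^q,\qquad
 \Theta=0\ \text{ on }[-2,2],\qquad
 |\Psi'(\lambda)|\le C\min\{1,|\lambda|\}.
\end{equation}
Since $g_k\ge0$ and $0\le u_k\le1$, we have
\begin{equation}\label{eq:key}
 |h_k|^q\le\Psi(h_k)+\Theta(g_k),\qquad
 \Psi''(h_k)+\Theta''(g_k)\le C|h_k|^{q-2}.
\end{equation}
The first inequality holds because $-1\le h_k\le g_k$ and $\Theta$ is
nondecreasing on $[-2,\infty)$. The second holds because $\Theta''(g_k)\ne0$
forces $g_k>2$, and then $g_k\le2h_k$. Define
\begin{equation}\label{eq:Y}
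 Y_k(t)=\int\bigl(\Psi(h_k)+\Theta(g_k)\bigr)\mu_k\quad(1\le k\le N),
 \qquad Y_{N+1}=0 .
\end{equation}
For fixed $N$ these functions are bounded on $[0,T]$. By \eqref{eq:key},
$\int|h_k|^q\mu_k\le Y_k$. Equality holds at $t=0$, where \eqref{eq:init} gives
$g_k\le1$ and $|h_k|\le1$.

\begin{lemma}\label{lem:Y}
For $1\le k\le N$ and $t\le T$,
\begin{equation}\label{eq:Yineq}
 Y_k(t)\le Y_k(0)+Ck\int_0^t(Y_k+Y_{k+1})+\frac{Ck^5}{N^{q'}}
 +\int_0^t\!\!\int|\Psi'(h_k)\,r_k| .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:bbgky}, Lemma~\ref{lem:entropy} applies with
$(\Phi,H,r)=(\Psi,G_k-U_k,-r_k)$ and with $(\Phi,H,r)=(\Theta,G_k,0)$. The flux
is $J_k$ in both cases. Add the two inequalities. By \eqref{eq:key} and Young's
inequality,
\[
 \int\bigl(\Psi''(h_k)+\Theta''(g_k)\bigr)\frac{|J_k|^2}{\mu_k}
 \le C\sum_{i=1}^k\int|h_k|^{q-2}\Bigl|\frac{J_{k,i}}{\mu_k}\Bigr|^2\mu_k
 \le C\sum_{i=1}^k\int\Bigl(|h_k|^q+\Bigl|\frac{J_{k,i}}{\mu_k}\Bigr|^q\Bigr)\mu_k .
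\]
By Lemma~\ref{lem:flux}, this is at most $Ck(Y_k+Y_{k+1}+k^4N^{-q'})$.
\end{proof}

\subsection{Closing the hierarchy}

\begin{proposition}\label{prop:stab}
Assume \eqref{eq:init}, and let $C_1\ge1$ and $\varepsilon\ge0$ be such that
$Y_k(0)\le C_1^k\varepsilon$ for $1\le k\le N$. Put
$\varepsilon_N=\varepsilon+N^{-1}$. There are $\tau\in(0,T]$ and $C$, depending
on $C_1$ but not on $N,k,\varepsilon$, such that
\[
 \sup_{t\le\tau}\|G_k(t)-f(t)^{\otimes k}\|_1\le C^k\varepsilon_N^{1/q},
 \qquad1\le k\le N.
\]
\end{proposition}

\begin{proof}
Since $\Psi'$ is bounded, Lemma~\ref{lem:source} and Assumption~\ref{ass} bound
the last term of \eqref{eq:Yineq} by $Ck^2/N$. Hence, for some $C_2,C_3\ge1$,
\begin{equation}\label{eq:hier}
 Y_k(t)\le C_2^k\varepsilon_N+C_3k\int_0^t(Y_k+Y_{k+1}).
\end{equation}
Let $\tau=\min\{T,(4C_2C_3)^{-1}\}$ and $y(t)=C_2/(1-2C_2C_3t)$. On $[0,\tau]$
we have $1\le y\le2C_2$ and $y'=2C_3y^2\ge C_3(y+y^2)$. Thus the functions
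$\varepsilon_Ny^k$ satisfy \eqref{eq:hier} with the inequality reversed.
Gronwall's lemma and downward induction from $Y_{N+1}=0$ give
$Y_k\le\varepsilon_Ny^k\le(2C_2)^k\varepsilon_N$ on $[0,\tau]$. By H\"older's
inequality,
\[
 \|G_k-U_k\|_1=\int|h_k|\mu_k\le\Bigl(\int w\Bigr)^{k/q'}Y_k^{1/q}
 \le C^k\varepsilon_N^{1/q}.
\]
We conclude with the first bound of Lemma~\ref{lem:source} and
$N^{-1}\le\varepsilon_N^{1/q}$.
\end{proof}

\subsection{Product and correlated initial data}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The law $f_0^{\otimes N}$ is carried by $\cO_N$, so the assertions on the
dynamics follow from Proposition~\ref{prop:dyn}. In the notation of
Section~\ref{sec:trunc}, take $G_N(0)=\ind_{\cG}f_0^{\otimes N}$ and
$A=C_0e^{a_0R}$. Then \eqref{eq:init} holds, because
$G_k(0)=\pi_kf_0^{\otimes k}$ vanishes where $W_k>Rk$.

At $t=0$ we have $h_k=u_k(\pi_ke^{a_0W_k}-1)$. The bracket is bounded in
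absolute value by $e^{a_0}W_k+(1-\pi_k)$ where $W_k\le1$, and by $e^{a_0Rk}$
everywhere. Proposition~\ref{prop:trunc} therefore gives
\[
 |h_k(0)|\le C^ku_k(0)\bigl(\min\{1,W_k\}+N^{2-\gamma}\bigr).
\]
Since $u_k^q\mu_k\le f^{\otimes k}$, we deduce from \eqref{eq:Wsmall} that
\begin{equation}\label{eq:Y0}
 Y_k(0)\le C^k\bigl(N^{-q'}+N^{q(2-\gamma)}\bigr).
\end{equation}
By Proposition~\ref{prop:stab},
$\|G_k-f^{\otimes k}\|_1\le C^k(N^{-1/q}+N^{2-\gamma})$ on $[0,\tau]$. Finally,
$F_{N,k}(t)-G_k(t)$ is a nonnegative measure of mass
$\Pp(\cG^c)\le CN^{2-\gamma}$. As $\gamma=d/s$, this proves \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:corr}]
Decreasing $a_0$ and $M$ if necessary, we may assume $a_0\le\beta_Q$ and, on
$\R^d$, $d<M\le M_Q$. Then $G_k(0)=Q_{N,k}^0$ satisfies \eqref{eq:init} with
$A=\max\{A_0,C_0\}$. Since $|h_k(0)|\le1$, Lemma~\ref{lem:source} gives
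\[
 Y_k(0)\le\|Q_{N,k}^0-U_k(0)\|_1\le A_0^k\delta_N+Ck^2/N .
\]
Apply Proposition~\ref{prop:stab} with $\varepsilon=\delta_N+N^{-1}$.
\end{proof}

\subsection{The improved rate}

This subsection is not needed for Theorems~\ref{thm:main} and~\ref{thm:corr}.

\begin{proof}[Proof of Theorem~\ref{thm:better}]
Identity \eqref{eq:gre}, written for $\cP$, $w$, $H=f$ and
$\Phi(\lambda)=\lambda^2$, gives $\cP(u_1^2w)\le-2\sigma|\nabla_vu_1|^2w$.
Integrating against $\chi_n$ and using $u_1^2w\le f$, we find
$2\sigma\int_0^T\!\int|\nabla_vu_1|^2w\le1$. Since
$\nabla_vf/w=\nabla_vu_1-2\beta vu_1$, the function
$\omega=1+|v|+|\nabla_vf|/w$ satisfies
\[
 \int_0^T\!\!\int\omega^{q'}w\le\int_0^T\!\!\int\omega^2w\le C .
\]
By \eqref{eq:source}, $f\le w$ and $\phi\ge1$,
\[
 \frac{|r_k|}{\mu_k}\le\frac CN\sum_{i=1}^k\omega(z_i)
 \Bigl(1+\sum_{j\le k,\ j\ne i}\bigl(|K|+\phi\bigr)(x_i-x_j)\Bigr).
\]
Use $\mu_k\le w^{\otimes k}$ and integrate each term first in $z_j$ by
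\eqref{eq:kernel}. This gives
$\int_0^T\!\int|r_k/\mu_k|^{q'}\mu_k\le C^kN^{-q'}$. Now
$|\Psi'(h_k)|\le C|h_k|$ by \eqref{eq:split}, so Young's inequality yields
\[
 \int_0^t\!\!\int|\Psi'(h_k)\,r_k|\le C\int_0^tY_k+C^kN^{-q'} .
\]
Thus \eqref{eq:hier}, and with it Proposition~\ref{prop:stab}, holds with
$\varepsilon_N=\varepsilon+N^{-q'}$. Since $q'/q=1/(q-1)\le1$, the result
follows from \eqref{eq:Y0} as before.
\end{proof}

\section{The particle dynamics}\label{sec:dyn}

The two facts below are standard and concern a fixed $N$. The field $E$ does
not appear in $L_N$, and $L_N+\sigma\Delta_{V_N}$ is the generator of
\eqref{eq:sde}.

\begin{proposition}[Global dynamics]\label{prop:dyn}
From each point of $\cO_N$, the system \eqref{eq:sde} has a pathwise unique
global strong solution, which almost surely stays in $\cO_N$.
\end{proposition}

\begin{proof}
Fix the Brownian paths. The variables $(x_i,v_i-\sqrt{2\sigma}B_i)$ solve an
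ordinary differential equation whose vector field is continuous in time, and
smooth and divergence free on $\cO_N$. This gives a unique maximal solution,
adapted to the noise. The energy $e=|V_N|^2+W_N\ge0$ satisfies
$(L_N+\sigma\Delta_{V_N})e=2d\sigma N$. If $\tau_\ell$ is the first time at
which $e\ge\ell$, It\^o's formula gives
\[
 \ell\,\Pp(\tau_\ell\le t)\le e(Z_N(0))+2d\sigma Nt .
\]
Up to time $\min\{t,\tau_\ell\}$ the velocities are bounded and the positions
are separated, so the solution remains in a compact subset of $\cO_N$. Letting
$\ell\to\infty$ finishes the proof.
\end{proof}

\begin{proposition}[Comparison with a supersolution]\label{prop:max}
Let $\mu\ge0$ be smooth on $[0,T]\times\cO_N$ with $\cP_N\mu\ge0$. If
$0\le G_N(0)\le\mu(0)$, then $G_N(t)$ has a density bounded by $\mu(t)$ for
every $t\le T$.
\end{proposition}

\begin{proof}
Fix $t$. For given Brownian paths, the solution map from time $0$ to time $t$
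is a volume-preserving diffeomorphism between open subsets of $\cO_N$, by
Liouville's theorem. Its inverse sends $Z$ to $\widehat Z(t)$, where
$\widehat Z$ starts at $Z$ and solves \eqref{eq:sde} with the opposite drift
and with the Brownian motions $t'\mapsto B_i(t-t')-B_i(t)$. The inverse is
defined on the event $S$ that $\widehat Z$ exists on $[0,t]$. By a change of
variables and Fubini's theorem, $G_N(t)$ has the density
\[
 G_N(t,Z)=\E\bigl[\ind_S\,G_N(0,\widehat Z(t))\bigr]
 \le\E\bigl[\ind_S\,\mu(0,\widehat Z(t))\bigr].
\]
The generator of $\widehat Z$ is $-L_N+\sigma\Delta_{V_N}$, so the nonnegative
process $t'\mapsto\mu(t-t',\widehat Z(t'))$ has drift $-\cP_N\mu\le0$. Stopping
it on leaving compact subsets of $\cO_N$ and applying Fatou's lemma bounds the
last expectation by $\mu(t,Z)$.
\end{proof}

\appendix
\section{Approximation at fixed particle number}\label{app}

We complete the proof of Lemma~\ref{lem:entropy}. Write
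$L_k=\mathbf a\cdot\nabla$. The field $\mathbf a$ is divergence free and
locally Lipschitz on $\cO_k$, uniformly in time.

\emph{Mollification.} Fix $0\le\zeta\in C_c^\infty(\cO_k)$, and let a
superscript $\delta$ denote convolution in $Z_k$ with a standard mollifier
$\eta_\delta$. For small $\delta$ and $Z$ near $\operatorname{supp}\zeta$, take
$\psi=\eta_\delta(Z-\cdot)$ in \eqref{eq:weak}. It follows that $H^\delta$ is
smooth in $Z$, absolutely continuous on $[0,T]$, and solves
$\cP_kH^\delta=-\Div_{V_k}J^\delta+r^\delta+\mathcal R^\delta$, where
\[
 \mathcal R^\delta(Z)=\int\bigl(\mathbf a(Z)-\mathbf a(Z')\bigr)\cdot
 \nabla\eta_\delta(Z-Z')\,\bigl(H(Z')-H(Z)\bigr)\dd Z'.
\]
Here the term containing $H(Z)$ integrates to zero because $\Div\mathbf a=0$.
This is the usual commutator \cite{DL}. It is bounded by a constant times the
average of $|H(Z')-H(Z)|$ over $|Z'-Z|\le\delta$, so it tends to zero in
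$L^1((0,T)\times\operatorname{supp}\zeta)$.

Inequality \eqref{eq:pointwise} holds for
$(H^\delta,J^\delta,r^\delta+\mathcal R^\delta)$. Integrate it against $\zeta$
and move the derivatives onto $\zeta$. On $\operatorname{supp}\zeta$, the
weight $\mu_k$ is bounded above and below, while $H^\delta$ and $J^\delta$ are
uniformly bounded and converge almost everywhere at each time. Letting
$\delta\to0$, we obtain
\begin{align*}
 \Bigl[\int\zeta\,\Phi(h)\mu_k\Bigr]_0^t
 &\le\int_0^t\!\!\int\zeta\Bigl(\Phi''(h)\frac{|J|^2}{4\sigma\mu_k}
 +\Phi'(h)\,r\Bigr)\\
 &\quad+\int_0^t\!\!\int\Bigl(\Phi(h)\mu_k\,(L_k+\sigma\Delta_{V_k})\zeta
 +\Phi'(h)\,J\cdot\nabla_{V_k}\zeta\Bigr).
\end{align*}

\emph{Removal of the cutoff.} For large $n$, take
$\zeta=\zeta_n=\chi_n\prod_{i<j}\bigl(1-\vartheta(n|x_i-x_j|)\bigr)$, with the
geodesic distance on the torus. Near each point of $\cO_k$, we eventually have
$\zeta_n=1$. Moreover, uniformly in $n$,
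\[
 |(L_k+\sigma\Delta_{V_k})\zeta_n|+|\nabla_{V_k}\zeta_n|
 \le C_N(1+|V_k|)\Bigl(1+\sum_{i<j}|x_i-x_j|^{-s-1}\Bigr).
\]
The right-hand side is integrable against $\mu_k\le w^{\otimes k}$, since
$s+1<d$. As $h$ and $J/\mu_k$ are bounded and $r\in L^1$, dominated convergence
gives \eqref{eq:entropy}.\qed

\end{document}
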